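\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\U}{\mathrm{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
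\newcommand{\cX}{\mathcal{X}}
\newcommand{\SBim}{\mathrm{SBim}}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\Kbloc}{\mathbf{K}^b_{\mathrm{loc}}}
\newcommand{\PolyMor}{\mathrm{PolyMor}^{\mathrm{c}}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\title{A short proof of the braiding on complex oriented Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu proved that complexes of type $A$ Soergel bimodules with values in a connective $\EE_\infty$-ring spectrum with a complex $\EE_\infty$-orientation carry a unique braiding, compatible with the fiber functor, whose crossing is the Rouquier complex. We give a short direct proof. Two path-lifting lemmas replace the reduction theorem of Liu, Mazel-Gee, Reutter, Stroppel and Wedrich, and the Leray--Hirsch theorem replaces the computations with formal group laws. The orientation need not be $\EE_\infty$.
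\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Soergel bimodules \cite{Soergel} categorify Hecke algebras, and Rouquier complexes \cite{Rouquier} categorify the images of braids in them. In type $A$, Liu, Mazel-Gee, Reutter, Stroppel and Wedrich \cite{LMRSW} showed that Rouquier complexes define an $\EE_2$-algebra structure on an $(\infty,2)$-category of complexes of Soergel bimodules. Liu \cite{Liu} extended this from rational cohomology to ring spectra $E$. He defined a monoidal $(\infty,2)$-category $\Kbloc(\SBim_E)$ with a monoidal fiber functor
\[
H\colon \Kbloc(\SBim_E)\longrightarrow \PolyMor_E
\]
to a symmetric monoidal Morita category, and proved the following theorem for $E$ with an $\EE_\infty$-map $\mathrm{MU}\to E$.

\begin{theorem}[Theorem~\ref{thm:main}]
Let $E$ be a connective, complex orientable $\EE_\infty$-ring spectrum. Consider pairs of $\EE_2$-algebra structures on $\Kbloc(\SBim_E)$ and on $H$ which extend the given $\EE_1$-algebra structures, and whose braiding on two strands is isomorphic to the Rouquier complex. The space of such pairs is contractible.
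\end{theorem}

The proof in \cite{Liu} has two parts. All higher coherence is delegated to \cite[Theorem 8.2.1]{LMRSW}, which rests on a theory of prebraidings and of factorization systems for higher categories and $\infty$-operads. The remaining relations are checked using splittings computed with Demazure operators for a formal group law.

The purpose of this note is to give a proof that needs neither that theorem nor those computations. Since $H$ is fully faithful on Soergel bimodules, an equivalence over $H$ between two multiplication functors is determined by its components on objects, and there is a simple test for its existence (Lemma~\ref{lem:paths}). Since braids are generated by crossings, an $\EE_2$-structure on the homotopy $1$-category then lifts, uniquely, as soon as one path in arity two lifts (Lemma~\ref{lem:operad}). To produce this path we need only know that certain maps split. The splittings come from group multiplication and from the Leray--Hirsch theorem for $\CP^1$-bundles.

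\begin{remark}
Several ideas are taken from earlier work. Pulling coherence back along the fiber functor, using its faithfulness on Soergel bimodules and the invertibility of Rouquier complexes, is the strategy of \cite{LMRSW}. The two fiber sequences of Proposition~\ref{prop:sequences}, the splitting by multiplication, and the two-term complex to which both sides of the slide relation reduce are from \cite{Liu}. The pushout of spaces in Proposition~\ref{prop:square} is due to Kitchloo \cite{Kitchloo}, and the cancellation in Proposition~\ref{prop:invertible} goes back to \cite{Rouquier}. We prove all of these in the form we need. A different approach over $\mathbb{C}$, by explicit naturality homotopies in a dg model, is given in \cite{SW}; it does not treat ring spectra.
\end{remark}

\begin{remark}
From \cite{Liu,LMRSW} we take only the construction of the categories in the statement, recalled in Section~\ref{subsec:setting}. We also use the basic formalism of enriched $\infty$-categories and $\infty$-operads, and the classical identification of braided monoidal $1$-categories with $\EE_2$-algebras. When $E$ is not bounded above, the external tensor product in \cite{Liu} has to be read as a completed one; see Remark~\ref{rem:completion}.
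\end{remark}

\textbf{Outline.}
Section~\ref{sec:topology} contains the topological input. In Section~\ref{sec:categories} we recall the $(\infty,2)$-categories and prove the relations for the Rouquier complex. In Section~\ref{sec:braiding} we prove the two lifting lemmas and deduce the theorem.

\section{Bott--Samelson spaces and their bimodules}\label{sec:topology}

In this section we construct two fiber sequences and one split square. Throughout the paper $E$ is a connective $\EE_\infty$-ring spectrum with a chosen complex orientation in the homotopy category. We write $E(Y)$ for the $\EE_\infty$-ring of $E$-cochains on a space $Y$, and $M(k)=\Sigma^{-k}M$ for a spectrum or bimodule $M$.

\subsection{The basics}\label{subsec:basics}

Let $T=\U(1)^n\subset \U(n)$. For $1\le i<n$, let $\alpha_i$ be the $i$-th simple root, $s_i$ the permutation matrix of $(i,i+1)$, and $G_i=\U(1)^{i-1}\times\U(2)\times\U(1)^{n-i-1}$. For a space $X$ with commuting left and right $T$-actions, put
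\[
[X]=E(T\backslash X/T),
\]
where the quotient is a homotopy quotient. This is an $E(BT)$--$E(BT)$-bimodule in $E$-modules. The functor $[-]$ takes homotopy pushouts to pullbacks. Set
\[
\one=[T],\qquad B_i=[G_i],\qquad \sigma_i=[Ts_i].
\]
Thus $\one$ is the regular bimodule and $\sigma_i$ is the permutation bimodule. The inclusions of $T$ and $Ts_i$ in $G_i$ induce maps $m_i\colon B_i\to\one$ and $m_i'\colon B_i\to\sigma_i$. Juxtaposition denotes the tensor product over $E(BT)$.

We use the following case of the \emph{Leray--Hirsch theorem}. Let $Y'\to Y$ be a $\CP^1$-bundle, and let $e\in E^2(Y')$ be the first Chern class of a line bundle of degree $\pm1$ on the fibers. Then
\begin{equation}\label{eq:LH}
(1,e)\colon E(Y)\oplus E(Y)(2)\longrightarrow E(Y')
\end{equation}
is an equivalence. Indeed, this is clear over a point, and both sides take colimits in $Y$ to limits.

The line bundle on $G_i/T=\CP^1$ associated with a character $(\lambda_1,\dots,\lambda_n)$ has degree $\pm(\lambda_i-\lambda_{i+1})$. So \eqref{eq:LH} applies to both projections of $T\backslash G_i/T=BT\times_{BG_i}BT$, and to their base changes. Hence $B_i$ is free of rank two on either side. Moreover, $T\backslash(X\times_TY)/T$ is the fiber product of $T\backslash X/T$ and $T\backslash Y/T$ over $BT$, so the natural K\"unneth map
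\[
[X][Y]\longrightarrow[X\times_TY]
\]
is an equivalence when $X$ is $G_i$, $T$ or $Ts_i$. We use it without further mention. In particular $\sigma_i\sigma_i\simeq\one$, and the Bott--Samelson bimodule $[G_{i_1}\times_T\dots\times_TG_{i_l}]$ is $B_{i_1}\cdots B_{i_l}$.

\begin{observation}\label{obs:split}
Multiplication $G_i\times_TG_i\to G_i$ induces a map $\mu_i\colon B_i\to B_iB_i$. Multiplication restricts to a homeomorphism when either factor is replaced by $T$ or $Ts_i$. Therefore $m_iB_i$, $B_im_i$, $m_i'B_i$ and $B_im_i'$ are split epimorphisms, and $\mu_i$ is a section of the first two.
\end{observation}

\subsection{Two fiber sequences and a split square}

\begin{proposition}\label{prop:sequences}
There are fiber sequences of bimodules
\[
\sigma_i(2)\longrightarrow B_i\xrightarrow{\ m_i\ }\one,
\qquad
\one(2)\xrightarrow{\ \delta_i\ }B_i\xrightarrow{\ m_i'\ }\sigma_i .
\]
On homotopy groups, $m_i\delta_i$ is multiplication by the first Chern class $e_i\in E^2(BT)$ of one of the characters $\pm\alpha_i$.
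\end{proposition}

\begin{proof}
The subspaces $T$ and $Ts_i$ of $G_i$ are the preimages of the poles of $G_i/T=\CP^1$. The preimages $N\supset T$ and $N'\supset Ts_i$ of the two closed hemispheres are disc bundles of $T\times T$-equivariant complex line bundles, glued along their boundaries. By excision, $\fib(m_i')\simeq\fib([N]\to[\partial N])$. The Thom class identifies this with $[N](2)$ as an $[N]$-module, hence as a bimodule, and $[N]\simeq\one$. The Thom class restricts on the zero section to the first Chern class of the normal bundle, whose weight is $\pm\alpha_i$. Exchanging the poles gives $\fib(m_i)\simeq\sigma_i(2)$.
\end{proof}

\begin{proposition}\label{prop:square}
Let $n=3$ and $\{i,j\}=\{1,2\}$. The square of bimodules
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
{[\U(3)]} \ar[r] \ar[d] & B_i \ar[d,"\mu_i"]\\
B_iB_jB_i \ar[r,"B_im_jB_i"] & B_iB_i,
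\end{tikzcd}
\end{equation}
whose top map is restriction and whose left map is induced by multiplication, is cartesian. The resulting map $B_iB_jB_i\oplus B_i\to B_iB_i$ is a split epimorphism.
\end{proposition}

\begin{proof}
Let $X=G_i\times_TG_j\times_TG_i$, and let $D=G_i\times_TG_i\subset X$ be the closed submanifold where the middle entry lies in $T$. Multiplication maps $D$ to $G_i$. We claim that it maps $X\smallsetminus D$ bijectively to $\U(3)\smallsetminus G_i$. This can be checked modulo the free right $T$-actions. Let $i=1$, and let $P_0\subset\mathbb{C}^3$ be the standard plane. Then $X/T$ consists of a flag $L\subset P$ together with a line $L'\subset P\cap P_0$, and the map to $\U(3)/T$ forgets $L'$. Both $D/T$ and $G_1/T$ are cut out by $P=P_0$, and elsewhere $L'=P\cap P_0$ is forced. For $i=2$, exchange lines and planes. By compactness $X\cup_DG_i\to\U(3)$ is a homeomorphism. The pushout is a homotopy pushout because $D\subset X$ is a cofibration, so \eqref{eq:square} is cartesian.

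For the splitting, consider
\[
\theta\colon B_i(2)\xrightarrow{\ \mu_i\ }B_iB_i(2)\xrightarrow{\ B_i\delta_jB_i\ }B_iB_jB_i\xrightarrow{\ B_im_jB_i\ }B_iB_i .
\]
The map $\mu_i$ is pullback along the $\CP^1$-bundle
\[
BT\times_{BG_i}BT\times_{BG_i}BT\longrightarrow BT\times_{BG_i}BT
\]
that forgets the middle factor. Since $B_i$ is free on both sides, $\theta$ acts on homotopy groups by $b\mapsto e_j\,\mu_i(b)$, with $e_j$ pulled back from the middle factor. The character $\alpha_j$ has degree $\pm1$ on the fiber $G_i/T$. By \eqref{eq:LH}, the map $(\theta,\mu_i)\colon B_i(2)\oplus B_i\to B_iB_i$ is an equivalence. It factors through $B_iB_jB_i\oplus B_i$.
\end{proof}

\section{The Soergel \texorpdfstring{$(\infty,2)$}{(infinity,2)}-categories and the Rouquier complex}\label{sec:categories}

In this section we recall the setting of the theorem and prove the relations satisfied by the Rouquier complex.

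\subsection{The setting}\label{subsec:setting}

Let $\add_E$ and $\st_E$ be the symmetric monoidal $\infty$-categories of small idempotent-complete $E$-linear additive, respectively stable, $\infty$-categories. We write $\Cat[\add_E]$ and $\Cat[\st_E]$ for $\infty$-categories enriched in them. The following are the objects defined in \cite[\S4]{Liu}.

\begin{enumerate}
\item[(a)] The Morita category $\cM=\PolyMor_E$ is a commutative algebra in $\Cat[\st_E]$, with objects $n=1^{\boxtimes n}$ for $n\in\NN$. The category $\cM(n,n)$ consists of the $E(B\U(1)^n)$-bimodules that are compact as right modules. Composition is the relative tensor product. The product $\boxtimes$ is the external product, so that $m_i\simeq\id_{i-1}\boxtimes m_1\boxtimes\id_{n-i-1}$. The symmetry of $1\boxtimes1$ is $\sigma_1$.

\item[(b)] The additive Soergel category $\cA=\SBim_E$ is an $\EE_1$-algebra in $\Cat[\add_E]$ with the same objects, and with $\cA(l,n)=0$ for $l\ne n$. The full subcategory $\cA(n,n)\subset\cM(n,n)$ consists of the retracts of finite sums of the bimodules $B_{i_1}\cdots B_{i_l}(k)$, where $l\ge0$ and $k\in\mathbb{Z}$. The inclusion $\cA\to\cM$ is monoidal.

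\item[(c)] The forgetful functor $\st_E\to\add_E$ has a symmetric monoidal left adjoint $\Kb$, whose unit is fully faithful \cite[\S3.4]{LMRSW}. Applied to hom categories, it gives a symmetric monoidal left adjoint $\Kbloc\colon\Cat[\add_E]\to\Cat[\st_E]$. We put $\cK=\Kbloc(\cA)$. The inclusion $\cA\to\cM$ extends to the monoidal fiber functor $H\colon\cK\to\cM$.
\end{enumerate}

Thus $\cA(n,n)$ is a full subcategory of both $\cK(n,n)$ and $\cM(n,n)$, compatibly with $H$. It is closed under finite sums and retracts in both.

\begin{observation}\label{obs:faithful}
A map between objects of $\cA(n,n)$ is an equivalence, a split monomorphism or a split epimorphism in $\cK$ if and only if it is one in $\cM$. The fiber in $\cK$ of such a split epimorphism, and the cofiber in $\cK$ of such a split monomorphism, lie in $\cA$.
\end{observation}

For $X\in\cK(n,n)$ we put $X(k)=E(k)\boxtimes X$, where $E(k)\in\cA(0,0)$. This extends the shift on $\cA$, and should not be confused with suspension in $\cK(n,n)$. By the interchange law, $\one(k)X\simeq X(k)\simeq X\one(k)$.

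\begin{remark}\label{rem:completion}
The description of $\boxtimes$ in (a) presupposes the equivalence
\[
E(B\U(1)^l)\otimes_EE(B\U(1)^n)\simeq E(B\U(1)^{l+n}),
\]
as does \cite[\S4.1]{Liu}. This holds when $E$ is bounded above. In general the left side must be completed. For example, if $E=ku$ with Bott class $\beta$, then $\sum_k\beta^{2k}x_1^kx_2^k$ is not a finite sum of products.

The completed version is obtained as follows. Let $\cD_n$ be the presentable $E$-linear $\infty$-category of $E(B\U(1)^n)$-modules that are complete at the Chern classes $x_1,\dots,x_n$. Then $\cD_l\otimes_E\cD_n\simeq\cD_{l+n}$, and the colimit-preserving $E$-linear functors between these categories are the complete bimodules. A bimodule that is compact on the right is automatically complete. Indeed, modulo the right variables it is a compact $E$-module, on which the left variables act nilpotently because they have negative homotopical degree and $E$ is connective. These bimodules span a symmetric monoidal subcategory as in (a), with unchanged hom categories and composition. Our proof uses only (a)--(c), so it applies with either product whenever that product is defined.
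\end{remark}

\subsection{Relations for the Rouquier complex}

\begin{definition}
Let $F_i$ be the fiber of $m_i\colon B_i\to\one$, taken in $\cK(n,n)$. The \emph{Rouquier complex} is $R=F_1(-2)\in\cK(2,2)$. We write $R_i=F_i(-2)\simeq\id_{i-1}\boxtimes R\boxtimes\id_{n-i-1}$.
\end{definition}

\begin{proposition}\label{prop:invertible}
The Rouquier complex is invertible, and $H(R)\simeq\sigma_1$.
\end{proposition}

\begin{proof}
We drop the index $1$. Let $F'$ be the cofiber of $\delta\colon\one(2)\to B$ in $\cK(2,2)$. As $H$ is exact on hom categories, Proposition~\ref{prop:sequences} gives $H(F)\simeq\sigma(2)$ and $H(F')\simeq\sigma$. Hence $H(R)\simeq\sigma$ and $H(FF')\simeq\one(2)$.

We claim that $FF'$ lies in $\cA$. Consider the square
\[
\begin{tikzcd}
B(2)\ar[r,"B\delta"]\ar[d,"m(2)"'] & BB\ar[d,"mB"]\\
\one(2)\ar[r,"\delta"] & B
\end{tikzcd}
\]
in $\cK(2,2)$. The induced map on horizontal cofibers is $mF'$, with fiber $FF'$. So $FF'\simeq\fib(P\to B)$, where $P$ is the pushout of the top and left maps. The map $B\delta$ is a split monomorphism, since its cofiber in $\cM$ is the split epimorphism $Bm'$ of Observation~\ref{obs:split}. Thus $P\simeq\one(2)\oplus\cofib(B\delta)$ lies in $\cA$. The map $P\to B$ is a split epimorphism, since $mB$ factors through it. The claim follows from Observation~\ref{obs:faithful}.

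Since $H$ is fully faithful on $\cA(2,2)$, we conclude that $FF'\simeq\one(2)$, that is, $RF'\simeq\one$. Reversing all products gives $F'R\simeq\one$.
\end{proof}

\begin{proposition}\label{prop:slide}
For $\{i,j\}=\{1,2\}$ we have $B_iR_jR_i\simeq R_jR_iB_j$ in $\cK(3,3)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:square}, $[\U(3)]$ is the fiber in $\cM$ of a split epimorphism in $\cA$. By Observation~\ref{obs:faithful}, it lies in $\cA$ and \eqref{eq:square} is also cartesian in $\cK$. Multiplications and unit inclusions of spaces induce the commutative diagrams
\[
\begin{tikzcd}
{[\U(3)]}\ar[r]\ar[d] & B_i\ar[d,"\mu_i"]\\
B_iB_jB_i\ar[r]\ar[d,"B_iB_jm_i"'] & B_iB_i\ar[d,"B_im_i"]\\
B_iB_j\ar[r,"B_im_j"'] & B_i
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
{[\U(3)]}\ar[r]\ar[d] & B_j\ar[d,"\mu_j"]\\
B_jB_iB_j\ar[r]\ar[d,"m_jB_iB_j"'] & B_jB_j\ar[d,"m_jB_j"]\\
B_iB_j\ar[r,"m_iB_j"'] & B_j
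\end{tikzcd}
\]
in $\cA(3,3)$. In $\cK$, the total fibers of the lower squares are $B_iF_jF_i$ and $F_jF_iB_j$. The upper squares are cartesian, so these are also the total fibers of the outer rectangles. In each rectangle the right-hand composite is the identity, so the total fiber is the fiber of the left-hand composite. In both diagrams this is the map $[\U(3)]\to B_iB_j$ induced by multiplication $G_i\times_TG_j\to\U(3)$. Now shift by $(-4)$.
\end{proof}

\section{The braiding}\label{sec:braiding}

In this section we prove the two lifting lemmas and the main theorem. For an enriched category $\cC$ we write $\iota\cC$ for its space of objects, in which paths are invertible $1$-morphisms. We write $h_1\cC$ for the ordinary category whose morphisms are the isomorphism classes of $1$-morphisms of $\cC$.

\subsection{Paths between lifts}

Let $\varphi\colon\cX\to\cM$ be a functor in $\Cat[\add_E]$, and let $L$ be the space of its lifts along $H$. Two lifts $f,g\in L$ determine equivalences $\gamma_x\colon Hf(x)\simeq\varphi(x)\simeq Hg(x)$.

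Fix a set $S$ of objects of $\cX$ meeting every equivalence class. We regard $\cX$ as a categorical algebra with object set $S$, which does not change the space of functors out of it \cite[Theorem 5.6.6]{GH}. The fiber of $\Map(\cX,\cC)\to(\iota\cC)^S$ over a map $S\to\iota\cC$ is then the space of maps $\cX\to\cC_S$ of categorical algebras with fixed object set $S$. Here $\cC_S$ is the pullback of $\cC$ to $S$ \cite[\S4.3]{GH}.

\begin{lemma}\label{lem:paths}
Suppose that $g$ is induced by a lift of $\varphi$ to $\cA$. Then the space of paths from $f$ to $g$ in $L$ is discrete. Taking components identifies it with the set of families of isomorphisms $c_x\colon f(x)\to g(x)$ in $h_1\cK$, for $x\in S$, such that
\begin{enumerate}
\item $H(c_x)=\gamma_x$ in $h_1\cM$ for all $x\in S$;
\item $c_y\,f(u)\,c_x^{-1}$ lies in $\cA$ for all $x,y\in S$ and $u\in\cX(x,y)$.
\end{enumerate}
\end{lemma}

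\begin{proof}
Let $L_0$ be the space of lifts of $\varphi|_S$ along $\iota\cK\to\iota\cM$, and let $\rho\colon L\to L_0$ be restriction.

A path from $\rho f$ to $\rho g$ consists, for each $x\in S$, of a point in the fiber over $\gamma_x$ of
\[
\Map_{\iota\cK}(f(x),g(x))\longrightarrow\Map_{\iota\cM}(Hf(x),Hg(x)).
\]
This map takes each component equivalently onto a component. Indeed, for an invertible $1$-morphism $c$, composition with $c^{-1}$ identifies $\Aut(c)\to\Aut(Hc)$ with $\Aut(\id)\to\Aut(H\id)$. The latter is an equivalence because identity $1$-morphisms lie in $\cA$. Hence the paths from $\rho f$ to $\rho g$ form the discrete set of families $c=(c_x)$ satisfying (1).

Fix such a path $c$. Transporting $f$ along it gives a point $f^c\in\rho^{-1}(\rho g)$ with $f^c(u)\simeq c_yf(u)c_x^{-1}$. The paths from $f$ to $g$ over $c$ are the paths from $f^c$ to $g$ in this fiber. Pull back $\cA$, $\cK$ and $\cM$ to $S$ along $g$. Then the fiber is the space of lifts of $\cX\to\cM_S$ to $\cK_S$, with the object set fixed. The maps $\cA_S\to\cK_S$ and $\cA_S\to\cM_S$ are fully faithful on hom categories, so they are monomorphisms of categorical algebras with object set $S$. By the first monomorphism, the lifts that factor through $\cA_S$ form a union of components of the fiber. By the second, this union, which contains $g$, is contractible. So the space of paths from $f^c$ to $g$ is contractible if (2) holds, and empty otherwise.
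\end{proof}

\subsection{Lifting \texorpdfstring{$\EE_2$}{E2}-structures}

We work with $\infty$-operads with a single, specified color. Their limits and equivalences are computed arity by arity. An $\cO$-algebra structure on an object is a map from $\cO$ to its endomorphism operad. We denote the points of $\EE_1(r)=S_r$, and their images in any operad under $\EE_1$, by $\boxtimes_\pi$. In arity two we write $\boxtimes$ and $\boxtimes^{\op}$, and we let $\tau\colon\boxtimes\to\boxtimes^{\op}$ be the half twist in $\EE_2(2)$.

The space $\EE_2(r)$ is equivalent to the configuration space of $r$ ordered points in the plane. It is connected, and homotopy classes of paths between the points $\boxtimes_\pi$ are braids. Every braid is a product of elementary crossings and their inverses. Each elementary crossing is obtained by inserting $\tau$ into an operation of $\EE_1$ and permuting the inputs.

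\begin{lemma}\label{lem:operad}
Let $p\colon\cO\to\cP$ be a map of operads under $\EE_1$. Suppose that, in every arity, $p$ induces an inclusion of components on the space of paths from $\boxtimes_\pi$ to $\boxtimes_{\pi'}$, for all $\pi$ and $\pi'$. Then the fiber of
\[
\Map_{\EE_1/}(\EE_2,\cO)\longrightarrow\Map_{\EE_1/}(\EE_2,\cP)
\]
over $b$ is contractible if $b(\tau)$ lifts to a path $\boxtimes\to\boxtimes^{\op}$ in $\cO(2)$, and empty otherwise.
\end{lemma}

\begin{proof}
The fiber is the space of sections under $\EE_1$ of $\cQ=\EE_2\times_{\cP}\cO\to\EE_2$. A section lifts $\tau$, so the condition is necessary. Assume that it holds.

Let $\cQ'\subset\cQ$ be the suboperad formed by the components that meet the image of $\EE_1$. Every section lands in $\cQ'$, because each $\EE_2(r)$ is connected. So it suffices to show that $\cQ'\to\EE_2$ is an equivalence. By hypothesis and base change, this map is an inclusion of components on paths from $\boxtimes_\pi$ to $\boxtimes_{\pi'}$. Its image contains $\tau$. Since it is a map of operads under $\EE_1$, the image contains every elementary crossing, and therefore every braid. Each component of $\cQ'(r)$ contains some $\boxtimes_\pi$, so $\cQ'(r)\to\EE_2(r)$ is a fully faithful functor of $\infty$-groupoids. It is essentially surjective because $\EE_2(r)$ is connected.
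\end{proof}

We will combine this with the following classical fact; see \cite[Example 5.1.2.4]{HA}, \cite{JS} and \cite[Chapters 5 and 6]{Fresse}.

\begin{proposition}\label{prop:classical}
For a monoidal $1$-category, the space of $\EE_2$-structures $b$ extending its $\EE_1$-structure is discrete. The assignment $b\mapsto b(\tau)$ identifies it with the set of natural isomorphisms $x\boxtimes y\to y\boxtimes x$ that satisfy the two hexagon axioms.
\end{proposition}

\subsection{Main theorem}

Since $\cM$ is a commutative algebra, the slice $\Cat[\st_E]_{/\cM}$ is symmetric monoidal, and $H$ makes $\cK$ an $\EE_1$-algebra in it. As in \cite{Liu}, a \emph{braiding} on $\cK$ in this slice is an extension to an $\EE_2$-algebra. Equivalently, it is a pair of $\EE_2$-structures on $\cK$ and on $H$ extending the given $\EE_1$-structures.

\begin{theorem}\label{thm:main}
Let $E$ be a connective, complex orientable $\EE_\infty$-ring spectrum, for example one with an $\EE_\infty$-map $\mathrm{MU}\to E$. The space of braidings on $\Kbloc(\SBim_E)$ in $\Cat[\st_E]_{/\PolyMor_E}$ whose braiding on two strands is isomorphic to $R$ is contractible.
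\end{theorem}

\begin{proof}
Let $\cO$ be the endomorphism operad of $\cK$ in $\Cat[\st_E]_{/\cM}$, so that the space of braidings is $\Map_{\EE_1/}(\EE_2,\cO)$. Let $\cP$ be the endomorphism operad of $h_1\cK$ in the $(2,1)$-category of $1$-categories. The lax symmetric monoidal functor $h_1$ induces a map $p\colon\cO\to\cP$.

\emph{Uniqueness.} The space $\cO(r)$ is the space of lifts of $\cK^{\otimes r}\to\cM^{\otimes r}\to\cM$ along $H$. By (c), it is also the space of lifts of $\cA^{\otimes r}\to\cM$ along $H$. Each $\boxtimes_\pi$ is induced by a lift to $\cA$, namely a permuted multiplication of $\cA$. Apply Lemma~\ref{lem:paths} with $\cX=\cA^{\otimes r}$ and $S=\NN^r$. It shows that the paths from $\boxtimes_\pi$ to $\boxtimes_{\pi'}$ in $\cO(r)$ form a set, and that each is determined by the natural isomorphism it induces on $h_1\cK$. The corresponding paths in $\cP(r)$ form the set of all natural isomorphisms. Thus $p$ satisfies the hypothesis of Lemma~\ref{lem:operad}.

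By that lemma and Proposition~\ref{prop:classical}, the space of braidings is a subset of the set of ordinary braidings $c$ on $h_1\cK$. Suppressing associators, the hexagon axioms read
\begin{equation}\label{eq:hexagon}
c_{l+l',n}=(c_{l,n}\boxtimes\id_{l'})(\id_l\boxtimes c_{l',n}),
\qquad
c_{l,n+n'}=(\id_n\boxtimes c_{l,n'})(c_{l,n}\boxtimes\id_{n'}).
\end{equation}
They determine $c$ from $c_{1,1}$. So the space in the theorem is empty or contractible.

\emph{Existence.} Define $c_{l,n}\colon l\boxtimes n\to n\boxtimes l$ in $h_1\cK$ by crossing $l$ strands over $n$ strands, with a copy of $R$ at each of the $ln$ crossings. The order of distant crossings is irrelevant by the interchange law, so \eqref{eq:hexagon} holds. By Proposition~\ref{prop:invertible}, each $c_{l,n}$ is invertible. We check the conditions of Lemma~\ref{lem:paths} for $\cX=\cA\otimes\cA$, $f=\boxtimes$ and $g=\boxtimes^{\op}$.

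Here $\gamma_{l,n}$ is the symmetry of $\cM$. It satisfies \eqref{eq:hexagon}, and $\gamma_{1,1}=\sigma_1=H(R)$ in $h_1\cM$. Since $H$ is monoidal, condition (1) follows.

The hom categories of $\cX$ between distinct pairs $(l,n)$ vanish, so condition (2) concerns only $u\in\cA(l,l)\otimes\cA(n,n)$. Every such $u$ is a retract of a finite sum of pure tensors. The $u$ that satisfy (2) are closed under finite sums, retracts, composition and shifts, and they include the identity. By (b), it is enough to treat $u=B_i\otimes\one$ and $u=\one\otimes B_i$. For these we show that
\[
c_{l,n}\,(B_i\boxtimes\id_n)=(\id_n\boxtimes B_i)\,c_{l,n},
\qquad
c_{l,n}\,(\id_l\boxtimes B_i)=(B_i\boxtimes\id_l)\,c_{l,n}.
\]
By \eqref{eq:hexagon}, the first identity reduces to the case $(l,n)=(2,1)$ and the second to $(l,n)=(1,2)$. These cases are
\[
R_1R_2B_1=B_2R_1R_2,\qquad R_2R_1B_2=B_1R_2R_1,
\]
which hold by Proposition~\ref{prop:slide}.

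Lemma~\ref{lem:paths} now gives a path $\tilde\tau\colon\boxtimes\to\boxtimes^{\op}$ in $\cO(2)$ with components $c_{l,n}$. Its image $p(\tilde\tau)$ is a natural isomorphism of functors $h_1\cK\times h_1\cK\to h_1\cK$, and it satisfies the hexagon axioms \eqref{eq:hexagon}. By Proposition~\ref{prop:classical}, there is a map $b\colon\EE_2\to\cP$ under $\EE_1$ with $b(\tau)=p(\tilde\tau)$. By Lemma~\ref{lem:operad}, $b$ lifts to $\cO$. This lift is a braiding whose value on two strands is isomorphic to $R$.
\end{proof}

\end{document}
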